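\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand\thesection{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Horizontal Representations of Quiver Quantum Toroidal Algebras
for All Toric Calabi--Yau Threefolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Free boson representations with non-trivial central charge are constructed for
the quiver quantum toroidal algebra of every consistent dimer model, with or
without compact four-cycles. The parameters are generic, and the square of the
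central charge may be any non-trivial weight of a monomial function on the
threefold. The currents are finite sums of vertex operators and satisfy the
Serre relations.
\end{abstract}

\section{Introduction}

A toric Calabi--Yau threefold is encoded by a dimer model on the torus. The dual
quiver gives rise to the quiver Yangian \cite{LY} and to its trigonometric
version, the quiver quantum toroidal algebra \cite{NW,GLY}, whose Serre relations
were found by Negu\c{t} \cite{Neg}. The toroidal algebra has a central element
$C$. On the crystal melting modules, which are called vertical, one has $C=1$.
The free boson modules with $C\neq1$ are called horizontal. For $\C^3$ they lead
to deformed $W$-algebras and to the operator form of the refined topological
vertex \cite{AFS}.

Horizontal representations are known for $\C^3$ \cite{FHHSY}, for
$\C^2/\Z_n\times\C$ \cite{Sai}, and for the generalized conifolds $xy=z^mw^n$
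with $m\neq n$ \cite{BM}. For $\C^3/\Z_p$, Bourgine and Jeong \cite{BJ} found a
Fock representation and a coproduct for a variant of the algebra in which the
level shifts the labels of the currents. The shift disappears in the $p$-th
tensor power, so the cyclic orbifolds are implicit in their work. Bao has given
free field formulae for the quadratic relations of chiral toric quivers
\cite{Bao1} and of arbitrary quivers \cite{Bao2}. To our knowledge the Serre
relations are not part of those constructions.

Noshita and Watanabe \cite{NW} included $C$ in their definition as a conjecture.
They expected horizontal representations, associated with divisors, to exist for
a general toric Calabi--Yau threefold, and left their construction open. We take
this problem in its strict form: the Cartan currents must be invertible one-sided
series, as in \cite{NW}, and the Serre relations must hold. We know of no earlier
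solution for $\C^3/(\Z_2\times\Z_2)$, which corresponds to toroidal
$D(2,1;\alpha)$, or for any threefold with a compact four-cycle other than a
cyclic orbifold.

In this paper we solve the problem for every consistent dimer model with generic
parameters (Theorem \ref{main}). The central charges are indexed by principal
toric divisors, in the sense that $C^2$ may be any non-trivial weight of a
monomial function. We draw the dimer model as a periodic tiling of the square
lattice by skew Young diagrams, bosonize one odd current for each cell, and fuse
the currents within each tile. The currents of the cells extend those of
\cite{BJ} to all abelian orbifolds. Fused currents were used in \cite{FJMM} to
embed one toroidal algebra in another. Passing from orbifolds to other toric
singularities by removing edges is also a known idea \cite{FHH,Gul,IU}. What is
new is that one can reach every consistent dimer model in a way that keeps
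control of all poles and all Serre relations.

The paper is arranged as follows. Section II defines the algebra and its
horizontal representations. Section III constructs the tilings. Section IV
bosonizes the currents of the cells. Section V carries out the fusion, proves the
main theorem and gives examples.

\section{Quiver Quantum Toroidal Algebra}

A dimer model $G$ is a finite bipartite graph on the oriented torus $\T$ whose
faces are discs. As usual, nodes of degree two are assumed to have been
contracted, so that every node has degree at least three. The homology classes of
the differences between perfect matchings and a fixed one have as convex hull the
characteristic polygon, which is the toric diagram of the threefold. We assume:
\begin{itemize}
\item[(C)] some corner of the polygon comes from exactly one perfect matching.
\end{itemize}
For a consistent dimer model this is true of every corner
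\cite[Theorem 3.7]{Gul}, \cite[Proposition 9.2]{IU}. Every convex lattice polygon
is the polygon of a consistent dimer model \cite{Gul,IU}.

Let $Q$ be the dual quiver and $I$ its set of vertices. The arrows run
counterclockwise around white nodes and clockwise around black nodes. Each arrow
$a$ carries a parameter $q_a\in\C^\times$, and the product of the parameters
around each node is $1$. Products along closed walks then define a homomorphism
$\lambda\mapsto q^\lambda$ from $\Lambda=H_1(\T,\Z)$ to $\C^\times$. Its values
are the weights of the monomial functions on the threefold. We assume that the
parameters are {\em generic}, meaning that this homomorphism is injective.

Fix parities $|i|\in\Z_2$ and constants $c_{ij}$ with $c_{ij}c_{ji}=1$ and
$c_{ii}=-1$. Put
\begin{equation}
P_{ij}(z,w)=\prod_{a:j\to i}(z-q_aw),\qquad
\varphi_{ij}(z,w)=(-1)^{|i||j|}c_{ij}\frac{P_{ji}(w,z)}{P_{ij}(z,w)} .
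\end{equation}
The currents $E_i(z)$, $F_i(z)$, $K^\pm_i(z)$ at level $\gamma=C^2$ are subject to
\begin{equation}\label{KK}
\begin{aligned}
K^+_i(z)K^+_j(w)&=K^+_j(w)K^+_i(z),\\
K^-_i(z)K^-_j(w)&=\frac{\varphi_{ij}(z,w)}{\varphi_{ij}(\gamma z,\gamma w)}
   K^-_j(w)K^-_i(z),\\
K^-_i(z)K^+_j(w)&=\frac{\varphi_{ij}(z,w)}{\varphi_{ij}(\gamma z,w)}
   K^+_j(w)K^-_i(z),\\
K^\pm_i(z)E_j(w)&=\varphi_{ij}(z,w)E_j(w)K^\pm_i(z),\\
K^+_i(z)F_j(w)&=\varphi_{ij}(z,w)^{-1}F_j(w)K^+_i(z),\\
K^-_i(z)F_j(w)&=\varphi_{ij}(\gamma z,w)^{-1}F_j(w)K^-_i(z),
\end{aligned}
\end{equation}
\begin{equation}\label{EE}
\begin{aligned}
P_{ij}(z,w)E_i(z)E_j(w)&=c_{ij}P_{ji}(w,z)E_j(w)E_i(z),\\
c_{ij}P_{ji}(w,z)F_i(z)F_j(w)&=P_{ij}(z,w)F_j(w)F_i(z),
\end{aligned}
\end{equation}
\begin{equation}\label{EF}
E_i(z)F_j(w)-(-1)^{|i||j|}F_j(w)E_i(z)=\delta_{ij}
\Big(\delta\big(\tfrac wz\big)K_i^+(z)
-\delta\big(\tfrac w{\gamma z}\big)K_i^-(z)\Big).
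\end{equation}
Here $\delta(z)=\sum_{n\in\Z}z^n$. Rational functions are expanded in $w/z$ next
to $K_i^+(z)$ and in $z/w$ next to $K_i^-(z)$.

There is one Serre relation for $E$ and one for $F$ at each node of $G$. Let
$a_r:i_r\to i_{r+1}$, $r\in\Z/p$, be the arrows around the node. On the modules
considered below, \eqref{EE} implies that
\begin{equation}\label{wheel}
\begin{aligned}
R^E&=\prod_{r<s}P_{i_ri_s}(z_r,z_s)\;E_{i_1}(z_1)\cdots E_{i_p}(z_p),\\
R^F&=\prod_{r<s}P_{i_si_r}(z_s,z_r)\;F_{i_1}(z_1)\cdots F_{i_p}(z_p)
\end{aligned}
\end{equation}
have Laurent polynomials as matrix elements. The Serre relations say that
\begin{equation}\label{Serre}
R^E=R^F=0\qquad\mbox{when }z_{r+1}=q_{a_r}z_r\mbox{ for all }r.
\end{equation}
This is equivalent to the form given in \cite{Neg}. Indeed, after a rescaling of
the variables that makes all $q_{a_r}=1$, the Serre series there is, up to a
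monomial, $R^E$ multiplied by
\[
\sum_{r=1}^p\frac{z_1}{z_r}\prod_{s\neq r}\ \sum_{n\geq0}
\Big(\frac{z_s}{z_{s+1}}\Big)^n
=\delta\Big(\frac{z_1}{z_2}\Big)\cdots\delta\Big(\frac{z_{p-1}}{z_p}\Big),
\]
and likewise for $F$.

We next fix the free field conventions. A boson consists of oscillators with
$[a_m,a_n]=m\delta_{m+n,0}$, $m,n\neq0$, and zero modes with
$[\partial,e^\alpha]=e^\alpha$. It acts on
$\C[a_{-1},a_{-2},\dots]\otimes\C[e^{\pm\alpha}]$. The series
\begin{equation}\label{AB}
A(z)=e^\alpha\exp\Big(\sum_{n>0}\frac{a_{-n}}nz^n\Big),\qquad
B(z)=z^\partial\exp\Big(-\sum_{n>0}\frac{a_n}nz^{-n}\Big)
\end{equation}
satisfy $B(z)A(w)=(z-w)A(w)B(z)$. Constants in exchange relations will be
adjusted by cocycle operators, as is customary for both even and odd currents
\cite{FJ,Zha}. Given constants with $\theta_{kl}\theta_{lk}=\theta_{kk}=1$, the
operators $s_k=e^{\beta_k}\prod_{l<k}\theta_{kl}^{\partial_l}$, built from
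additional zero modes, satisfy $s_ks_l=\theta_{kl}s_ls_k$.

A {\em vertex operator} on the Fock space of finitely many bosons is a product of
a monomial in $z$, some cocycle operators, finitely many factors $A(tz)^{\pm1}$,
and to their right finitely many factors $B(tz)^{\pm1}$, with various
$t\in\C^\times$. A {\em current} is a finite sum of vertex operators.

\begin{Definition}
A horizontal representation of level $\gamma$ is a family of currents on such a
Fock space which satisfies \eqref{KK}--\eqref{EF} and \eqref{Serre}, with
\begin{equation}\label{Cartan}
K_i^+(z)=\kappa_i^+z^{h_i}\exp\Big(\sum_{n>0}H_{i,n}z^{-n}\Big),\quad
K_i^-(z)=\kappa_i^-\exp\Big(-\sum_{n>0}H_{i,-n}z^{n}\Big).
\end{equation}
Here $\kappa_i^\pm$ are invertible zero mode operators, $H_{i,n}$ is linear in the
$n$-th oscillators, and $h_i$ is an integral combination of the $\partial$'s.
\end{Definition}

A product of vertex operators equals its normally ordered product multiplied by
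one rational function, the contraction, for each pair. The matrix elements of a
normally ordered product are Laurent polynomials. Thus the matrix elements of a
product of currents are expansions of rational functions, with poles only at
$z_r=0$ and $z_r=tz_s$. The {\em order} of the product along a hyperplane is the
least order of vanishing of these functions. We write $\simeq$ for equality as
rational functions. If $X(z)Y(w)\simeq f(z,w)Y(w)X(z)$, we call $f$ the
{\em exchange factor} of $X$ and $Y$. Three standard facts will be used.
\begin{itemize}
\item[(V1)] Exchange factors of vertex operators are multiplicative under
normally ordered products.
\item[(V2)] If $X(z)Y(w)\simeq Y(w)X(z)$, then $[X(z),Y(w)]$ is the difference of
two expansions of one rational function. A simple pole $M(z)/(1-w/tz)$
contributes $\delta(w/tz)M(z)$.
\item[(V3)] If the currents $X_1,\dots,X_n$ have pairwise exchange factors and
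$r<s$, the order of $X_1(z_1)\cdots X_n(z_n)$ along $z_r=tz_s$ is at least that of
$X_r(z_r)X_s(z_s)$.
\end{itemize}
To see (V3), move $X_r$ next to $X_s$, which costs a factor of order zero along
the hyperplane, and expand in the remaining variables.

\medskip\noindent{\it Remark.} (i) Suppose that $Q$ is symmetric and take
\[
c_{ij}=(-1)^{|i||j|}\prod_{a:i\to j}\big(-q_a^{-1/2}\big)\prod_{a:j\to i}q_a^{1/2},
\]
with $i$ odd exactly when it has an even number of loops. Then
\eqref{KK}--\eqref{EF} are the relations of \cite{NW} for $E_i(z)$, $F_i(Cz)$,
$K_i^+(z)$, $K_i^-(z/C)$. There one also has $h_i=0$ and
$\kappa_i^+\kappa_i^-=1$, and this can be arranged in the modules built below. By
\eqref{KK}, $h_i$ and $\kappa_i^+\kappa_i^-$ commute with all currents. Restrict to
the subspace on which all $h_i=0$, which contains the vacuum. The commuting
operators $\kappa_i^+\kappa_i^-$ permute the zero mode basis up to scalars, so
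the orbit of the vacuum spans a cyclic direct summand for the algebra that they
generate. A maximal ideal containing its annihilator gives a non-zero quotient
module on which they are scalars. Finally rescale $E_i$ and $K_i^\pm$.

(ii) For chiral quivers, conventions differ by monomial factors in $\varphi_{ij}$
\cite{GLY,Neg}. A factor $z^{s_{ij}}w^{-s_{ji}}$ is produced by multiplying $E_i(z)$
by $e^{\beta_i}\prod_jz^{s_{ij}\partial_j}$, and $F_i(z)$ by an independent
operator of the same kind with exponents $-s_{ij}$. This changes only the zero
mode parts of $K_i^\pm$.

\section{Dimer Models as Tilings by Skew Shapes}

We regard the elements of $\Z^2$ as the cells of the square lattice. Put
$e_1=(1,0)$, pointing east, $e_2=(0,1)$, pointing north, and $e_3=(-1,-1)$. An
{\em arc} is an arrow $x\to x+e_c$. It is {\em diagonal} if $c=3$ and
{\em straight} otherwise. The four cells around a lattice point form two oriented
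triangles,
\[
\mbox{white: } SW\to SE\to NE\to SW,\qquad
\mbox{black: } SW\to NW\to NE\to SW .
\]
These triangles are the nodes of the dual hexagonal lattice. It is obtained from
the square lattice by splitting each lattice point into a black node, attached to
the north and west edges, and a white node, attached to the south and east edges.
The two are joined by a short edge, which is dual to the diagonal arc. We orient
all edges southwards, eastwards, or from black to white along short edges.

A {\em skew shape} is a finite edge-connected set $S$ of cells which is convex for
the componentwise order: $x\leq y\leq x'$ and $x,x'\in S$ imply $y\in S$.
Equivalently, it is the region between two south-east lattice paths which meet
only at their ends. It has exactly one cell with neither a north nor a west
neighbour in $S$, and it lies to the south-east of that cell. Convexity gives:
\begin{itemize}
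\item[($*$)] if $S$ contains both ends of a diagonal arc, it contains the
$2\times2$ block around that arc.
\end{itemize}

Consider a tiling of the plane by skew shapes. Let $H$ be the subgraph of the
hexagonal lattice dual to the arcs that join different tiles. Its nodes have
degree two or three. By ($*$), a node of degree two has one incoming and one
outgoing edge. A {\em chain} is a maximal path in $H$ whose inner nodes have
degree two, and we identify it with its sequence of arcs. These arcs join the
same two tiles and alternate in direction. A chain of odd length has ends of
different colours, and we give it the direction of its two end arcs. A chain of
even length has ends of the same colour. Let $n(S\to S')$ be the number of odd
chains directed from $S$ to $S'$.

Let $\Lambda$ be embedded in $\Z^2$ with finite index. A $\Lambda$-periodic tiling
{\em realizes} $G$ if its even chains form finite trees, and $H/\Lambda$ becomes
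$G$ when these trees are contracted and each odd chain is read as one edge. The
identification $\R^2/\Lambda\cong\T$ is required to preserve orientation. Then the
tiles modulo $\Lambda$ are the vertices of $Q$, and the directed odd chains modulo
$\Lambda$ are its arrows.

\begin{Proposition}\label{tiling}
Every dimer model satisfying {\rm (C)} is realized by a tiling with
$e_1,e_2,e_3\notin\Lambda$.
\end{Proposition}

\pf The argument is a sweep, as in the visibility drawings of toroidal maps
\cite{MR}. Let $\mathcal M$ be the matching in (C). Orient its edges from black to
white and all other edges from white to black. A simple directed cycle alternates
between $\mathcal M$ and its complement. Its class is therefore the difference
between another perfect matching and $\mathcal M$. By (C), some primitive class
$\omega\in H^1(\T,\Z)$ is positive on all directed cycles.

Represent $\omega$ by a real cocycle on the edges. After a small $\epsilon>0$ is
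subtracted on every edge, there is still no negative directed cycle. Adding the
coboundary of a shortest path potential therefore makes the original cocycle
positive on every edge. Its integral is a height function $f:G\to\R/\Z$ which
increases along the edges. We perturb $f$ so that the nodes have distinct heights.

Call a corner of a face extreme if its two edges are both incoming or both
outgoing. Every face has at least two extreme corners, where a lift of $f$ is
largest and smallest. A node of degree $p$ has $p-2$ extreme corners. By Euler's
formula their total number is twice the number of faces. Hence each face has
exactly two, and is bounded by two directed paths. Extend $f$ over each face by
joining the points of equal height on these paths. This makes $f:\T\to\R/\Z$ a
fibration, and its fibre is a single circle because $\omega$ is primitive.

On the universal cover, $G$ is now the trace of a periodic configuration of
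particles moving on a line, with $f$ as time. At a black node several consecutive
particles merge, and at a white node one particle splits. Replace each such event
by a succession of binary merges or binary splits.

We reproduce this motion on the square lattice, with time $t=x_1-x_2$ and position
$s=x_1+x_2$. A step east or south raises $t$ by $1$ and changes $s$ by $\pm1$. Take
the period in $s$ to be $2M$, with $M$ larger than the number of particles per
period at any time. In one step we may shift all particles by $\pm1$. We may also
shift one particle and its translates towards a vacant site, and all others in the
opposite direction. These moves connect any two configurations in which the
particles have the same order. So we can perform the binary merges and splits one
at a time, in the given order. At the end of a period we return the particles to
the initial positions of those with which they are identified. This takes an even
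number $L$ of steps in all. Let $\Lambda$ be generated by $(t,s)=(0,2M)$ and
$(L,0)$. It contains none of the $e_c$, since $M\geq2$ and $L$ is even.

Each gap between neighbouring particles opens at a split and closes at a merge, so
it sweeps out a skew shape. These shapes tile the plane, and $H$ is the union of
the trajectories. Merges give black nodes of degree three and splits give white
ones. Contracting the even chains undoes the passage to binary events, and so
returns $G$. The direction of the $s$-axis can be chosen so that orientations
agree.
\qed

\begin{Lemma}\label{distinct}
In a tiling that realizes $G$, the $p$ tiles around a lift of a node of degree $p$
are distinct.
\end{Lemma}

\pf By the symmetry $x_1\leftrightarrow x_2$ we may take the node to be white. It
comes from a rooted binary tree with $p-2$ white nodes of degree three. Two of the
$p$ tiles contain the cells $SW$ and $NE$ at the root, and these two are distinct.
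The other $p-2$ contain the cells $SE$ at the nodes of the tree. Such a cell has
no north or west neighbour in its tile. Hence these $p-2$ tiles are distinct and
lie to the south-east of the root, which the first two do not.
\qed

\begin{Lemma}\label{peel}
A skew shape $S$ with more than one cell is a disjoint union of two skew shapes
such that the arcs between them form a single chain. This chain is either one
straight arc, or a straight, a diagonal and a straight arc in this order.
\end{Lemma}

\pf If $S$ has no $2\times2$ block, it is a ribbon. We split off an end cell, and
by ($*$) no diagonal arc occurs. Otherwise let $y$ be maximal among the north-east
cells of the $2\times2$ blocks in $S$. If $y+e_1$ or $y+e_2$ were in $S$, it would
by convexity be such a cell too. So $y$ is maximal in $S$, and $S\setminus\{y\}$ is
convex. It is connected because $y-e_1$ and $y-e_2$ are joined through $y+e_3$.
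The arcs between the two parts are $y-e_1\to y$, $y\to y+e_3$ and $y-e_2\to y$.
\qed

\section{Free Boson Realization for the Hexagonal Lattice}

Let $\Lambda\subset\Z^2$ have finite index and contain none of the $e_c$. The arcs
modulo $\Lambda$ form the quiver of an abelian orbifold of $\C^3$. It has no loops,
so in the usual grading all its currents are odd. The formulae of this section
follow the pattern of \cite{FHHSY,BJ}.

Extend $\lambda\mapsto q^\lambda$ to a homomorphism $\Z^2\to\C^\times$. Let
$\varepsilon(v)=1$ for $v\in\Lambda$ and $\varepsilon(v)=0$ otherwise, and put
\[
\ell_v=(z-q^vw)^{\varepsilon(v)},\qquad
\Delta_v=\varepsilon(v)\,\delta(q^vw/z),
\]
\begin{equation}\label{Phi}
\Phi_{xy}(z,w)=(-1)^{\varepsilon(y-x)}\prod_{c=1}^3
\frac{(q^yw-q^{x+e_c}z)^{\varepsilon(y-x-e_c)}}
     {(q^xz-q^{y+e_c}w)^{\varepsilon(y-x+e_c)}}
\ \doteq\ \prod_{c=1}^3\frac{\ell_{y-x-e_c}}{\ell_{y-x+e_c}} .
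\end{equation}
The sign $\doteq$ means equality up to a non-zero constant. By genericity, $\ell_v$
vanishes at $z=w$ only for $v=0$.

Take one boson for each class in $\Z^2/\Lambda$. Let $A_x(z)$ and $B_x(z)$ be the
series \eqref{AB} for the class of $x$, evaluated at $q^xz$. Fix
$\{a,b,c\}=\{1,2,3\}$ and define, with all series evaluated at $z$,
\begin{equation}\label{layer}
\begin{gathered}
D_x=B_xB_{x+e_c}B_{x-e_a}^{-1}B_{x-e_b}^{-1},\\
\eta_x=q^xz\,s_xA_xD_x,\qquad \xi_x=t_xA_x^{-1}D_{x-e_c}^{-1},\\
\psi^+_x=s_xt_xD_xD_{x-e_c}^{-1},\qquad
\psi^-_x=-q^{-e_c}s_xt_{x+e_c}A_xA_{x+e_c}^{-1}.
\end{gathered}
\end{equation}
The cocycle operators $s_x,t_x$ depend only on the class of $x$. Every family of
operators in this section satisfies $X_{x+\lambda}(z)=X_x(q^\lambda z)$ for
$\lambda\in\Lambda$.

\begin{Proposition}\label{one}
The cocycle operators can be chosen so that the pairs $(\eta_x,\eta_y)$,
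$(\xi_x,\xi_y)$, $(\eta_x,\xi_y)$ have exchange factors $\Phi_{xy}$,
$\Phi_{xy}^{-1}$, $1$. Then
\begin{equation}\label{etaxi}
[\eta_x(z),\xi_y(w)]=\Delta_{y-x}\psi_x^+(z)-\Delta_{y-x-e_c}\psi_x^-(z).
\end{equation}
\end{Proposition}

\pf Put $v=y-x$. Since $e_a+e_b+e_c=0$, we have
\[
g_v:=\frac{\ell_v\ell_{v-e_c}}{\ell_{v+e_a}\ell_{v+e_b}},\qquad
g_{v+e_c}=\frac{\ell_v\ell_{v+e_c}}{\ell_{v-e_a}\ell_{v-e_b}},\qquad
\frac{g_v}{g_{v+e_c}}\doteq\Phi_{xy}.
\]
Up to constants, the contractions are
\begin{equation}\label{contr}
\begin{array}{lll}
\eta_x(z)\eta_y(w):\ g_v, & \xi_x(z)\xi_y(w):\ g_{v+e_c}, &
\eta_x(z)\xi_y(w):\ g_v^{-1},\\[2pt]
\eta_y(w)\eta_x(z):\ g_{v+e_c},\quad & \xi_y(w)\xi_x(z):\ g_v,\qquad &
\xi_y(w)\eta_x(z):\ g_v^{-1}.
\end{array}
\end{equation}
So the exchange factors are correct up to constants, which depend only on the
classes of $x$ and $y$. The contraction of $\eta_x$ or $\xi_x$ with itself is a
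multiple of $z-w$. Its exchange factor with itself is therefore $-1=\Phi_{xx}$. All
other constants can be removed by the cocycle operators.

No $e_c$ lies in $\Lambda$. Hence $g_v=\ell_v$ if $v\in\Lambda$, and
$g_v=\ell_{v-e_c}$ if $v-e_c\in\Lambda$, while $g_v^{-1}$ is a polynomial in all
other cases. The exact contraction of $\eta_x(z)\xi_y(w)$ for $y=x$ and for
$y=x+e_c$ is $q^{-y}(z-w)^{-1}$. Now (V2) gives \eqref{etaxi}.
\qed

The second term of \eqref{etaxi} couples different vertices of the quiver. We
remove this defect by following a closed walk. Fix $u\in\Lambda\setminus\{0\}$ and
put $\gamma=q^u\neq1$. Since $e_1+e_2+e_3=0$, we can write
\[
u=e_{c_1}+\dots+e_{c_N},\qquad v_k=e_{c_1}+\dots+e_{c_k},\qquad v_0=0 .
\]
Take $N$ commuting copies of \eqref{layer}, called layers, with $c=c_k$ in the
$k$-th. The layer is shown by a superscript. Define
\begin{equation}\label{cell}
\begin{gathered}
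E_x^k=\Big(\prod_{l<k}\psi^{-,l}_{x+v_{l-1}}\Big)\eta^k_{x+v_{k-1}},\qquad
F_x^k=\xi_x^k\prod_{l>k}\psi_x^{+,l},\\
E_x=\sum_{k=1}^NE_x^k,\quad F_x=\sum_{k=1}^NF_x^k,\quad
K_x^+=\prod_{l=1}^N\psi_x^{+,l},\quad
K_x^-=\prod_{l=1}^N\psi^{-,l}_{x+v_{l-1}} .
\end{gathered}
\end{equation}

\begin{Theorem}\label{hex}
For all $k,m$, the pairs $(E_x^k,E_y^m)$, $(F_x^k,F_y^m)$, $(E_x^k,F_y^m)$ have
exchange factors $\Phi_{xy}$, $\Phi_{xy}^{-1}$, $1$. The relations \eqref{KK} hold
term by term with $\varphi=\Phi$, and
\begin{equation}\label{cellEF}
[E_x(z),F_y(w)]=\Delta_{y-x}K_x^+(z)-\Delta_{y-x-u}K_x^-(z).
\end{equation}
\end{Theorem}

\pf Up to monomials, $\psi_x^+={:}\eta_x\xi_x{:}$ and
$\psi_x^-={:}\eta_x\xi_{x+e_c}{:}$. So all exchange factors follow from (V1) and
Proposition \ref{one}.

For $(E_x^k,E_y^m)$ write $\Phi^{(l)}=\Phi_{x+v_l,y+v_l}$ and $j=\min(k,m)$. A layer
$l<j$ contributes $\Phi^{(l-1)}/\Phi^{(l)}$, and the layer $j$ contributes
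$\Phi^{(j-1)}$. The product is $\Phi_{xy}$. For $(F_x^k,F_y^m)$ the layer
$\max(k,m)$ contributes $\Phi_{xy}^{-1}$ and every other layer contributes $1$.

If $k<m$, then $E_x^k$ and $F_y^m$ have no layer in common. If $k>m$, the layers
$m,\dots,k$ contribute
\[
\Phi_{x+v_m,y}^{-1}\ \prod_{m<l<k}\frac{\Phi_{x+v_{l-1},y}}{\Phi_{x+v_l,y}}\ \cdot
\Phi_{x+v_{k-1},y}=1 .
\]
In this case $E_x^k(z)F_y^m(w)$ is already normally ordered, because $\psi^-$
contains no $B$ and $\psi^+$ contains no $A$. So the two operators commute whenever
$k\neq m$. For $k=m$, \eqref{etaxi} gives
\[
[E_x^k(z),F_y^k(w)]=\Delta_{y-x-v_{k-1}}M_{k-1}(z)-\Delta_{y-x-v_k}M_k(z),
\]
where $M_k=\prod_{l\leq k}\psi^{-,l}_{x+v_{l-1}}\prod_{l>k}\psi^{+,l}_{x+v_k}$. The
sum over $k$ telescopes to \eqref{cellEF}.

Up to monomials, $K_x^+(z)={:}E_x^1(z)F_x^1(z){:}$ and
$K_x^-(z)={:}E_x^N(z)F_x^N(\gamma z){:}$. So (V1) gives \eqref{KK} as identities of
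rational functions. They hold with the prescribed expansions because $K^+$ contains
no $A$ and $K^-$ contains no $B$.
\qed

Since $u\in\Lambda$, the commutator \eqref{cellEF} vanishes unless $y-x\in\Lambda$,
and for $y=x$ it has the form \eqref{EF}.

We shall need the zeros and poles of the individual terms. Let $\tau$ label some
cells by layers $1,\dots,N$. An arc $x\to y$ between labelled cells is
{\em $E$-marked} if $\tau(x)<\tau(y)$, or if $\tau(x)=\tau(y)=k$ and $y-x=e_{c_k}$.
The definition of {\em $F$-marked} is the same with the inequality reversed.

\begin{Lemma}\label{marks}
{\rm (i)} Every labelled triangle contains an $E$-marked arc and an $F$-marked arc.

{\rm (ii)} Let $x\neq y$. The order at $z=w$ of the contraction of
$E_x^{\tau(x)}(z)E_y^{\tau(y)}(w)$ is the number of $E$-marked arcs between $x$ and
$y$ minus the number of arcs $y\to x$. For $F_x^{\tau(x)}(z)F_y^{\tau(y)}(w)$ it is
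the number of $F$-marked arcs between $x$ and $y$ minus the number of arcs $x\to y$.
\end{Lemma}

\pf (i) If the three labels equal $k$, the arc in direction $e_{c_k}$ is marked in
both senses. Otherwise the label rises along one arc and falls along another.

(ii) Put $k=\tau(x)$, $m=\tau(y)$ and $v=y-x$. By \eqref{contr}, the contraction for
$E$ is, up to a constant, $\Phi_{xy}$ if $k<m$, the function $g_v$ with $c=c_k$ if
$k=m$, and $1$ if $k>m$. For $F$ it is $\Phi_{xy}^{-1}$, $g_{v+e_{c_k}}$ and $1$ in
the same three cases. It remains to count the factors $\ell_0$.
\qed

\section{Bosonization for a General Dimer Model}

We keep the notation of Section IV. Let $S$ be a skew shape. An {\em $E$-current of
shape $S$} is a sum of terms
\begin{equation}\label{shape}
c_\tau z^{m_\tau}\,{:}\prod_{x\in S}E_x^{\tau(x)}(z){:}\,,\qquad
c_\tau\in\C,\quad m_\tau\in\Z,
\end{equation}
over labellings $\tau$ for which no straight arc inside $S$ is $E$-marked. An
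$F$-current of shape $S$ is defined in the same way. By (V1), two $E$-currents of
shapes $S$ and $S'$ have the exchange factor
$\Phi_{SS'}=\prod_{x\in S,\,y\in S'}\Phi_{xy}$. For two $F$-currents it is
$\Phi_{SS'}^{-1}$, and for an $E$-current and an $F$-current it is $1$.

Let $S$ and $S'$ be disjoint skew shapes. To speak of the chains between them,
complete them to a tiling by single cells. Choose one term \eqref{shape} for each
shape. The {\em excess} of a chain of length $m$ between them is its number of marked
arcs minus $\lfloor m/2\rfloor$.

\begin{Lemma}\label{excess}
{\rm (i)} The excess is non-negative. If it is zero, an odd chain has no marked end
arc, and an even chain has at most one.

{\rm (ii)} Let $X$ be the total excess of the chains between $S$ and $S'$. The
contraction of the term of shape $S$ at $z$ with the term of shape $S'$ at $w$ has
order $X-n(S'\to S)$ at $z=w$. For $F$-currents the order is $X-n(S\to S')$.
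\end{Lemma}

\pf (i) Two consecutive arcs of a chain lie in a triangle whose third arc is inside
$S$ or inside $S'$. That arc is straight by ($*$), hence unmarked. By Lemma
\ref{marks}(i), one of any two consecutive arcs is marked. So $j$ consecutive arcs
contain at least $\lfloor j/2\rfloor$ marked ones. Apply this to the whole chain, to
an odd chain without one end arc, and to an even chain without both end arcs.

(ii) A chain of length $m$ has $\lfloor m/2\rfloor$ arcs in each direction, and one
more in its own direction if $m$ is odd. Now sum Lemma \ref{marks}(ii) over $x\in S$
and $y\in S'$.
\qed

\begin{Proposition}\label{fusion}
To every skew shape $S$ whose cells are distinct modulo $\Lambda$ one can attach
currents $E_S$, $F_S$ of shape $S$ and operators
$K_S^\pm\doteq\prod_{x\in S}K_x^\pm$ with the following properties.
\begin{itemize}
\item[\rm (a)] $E_S(z)E_S(w)$ and $F_S(z)F_S(w)$ vanish at $z=w$, and
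$\Phi_{SS}(z,z)=-1$.
\item[\rm (b)] $[E_S(z),F_S(w)]=\delta(w/z)K_S^+(z)-\delta(w/\gamma z)K_S^-(z)$.
\item[\rm (c)] $[E_S(z),F_{S'}(w)]=0$ if $S$ and $S'$ are disjoint modulo $\Lambda$.
\end{itemize}
\end{Proposition}

\pf For a single cell take \eqref{cell}. The contractions of the terms of $E_x$ with
each other are polynomials, and their exchange factor is $-1$. The same holds for
$F_x$. This gives (a), and \eqref{cellEF} gives (b) and (c).

For a larger shape write $S=S_1\sqcup S_2$ as in Lemma \ref{peel}, with the chain
directed from $S_2$ to $S_1$. We replace the subscripts $S_1,S_2$ by $1,2$. The
function $\Phi_{12}(z,w)$ is homogeneous, of degree $d$ say, and has a simple pole at
$z=w$. Thus
\begin{equation}\label{rho}
\Phi_{12}(z,w)^{-1}=\Phi_{21}(w,z)=\rho\,z^{-d}\Big(1-\frac wz\Big)
+O\big((z-w)^2\big),\qquad\rho\neq0 .
\end{equation}
By Lemma \ref{excess}(ii), every term of $E_2(z)E_1(w)$ and of $F_1(z)F_2(w)$ is
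regular at $z=w$. So we may define
\[
E_S(z)=z^dE_2(z)E_1(z),\qquad F_S(z)=F_1(z)F_2(z),
\]
\[
K_S^+=\rho K_2^+K_1^+,\qquad K_S^-=\rho\gamma^{-d}K_2^-K_1^- .
\]
Only terms of excess zero survive. The straight arcs between $S_1$ and $S_2$ are the
end arcs of the chain, and by Lemma \ref{excess}(i) they are unmarked in these terms.
Hence $E_S$ and $F_S$ have shape $S$. Property (c) follows from (V2) and (V3) by
induction on $|S|+|S'|$.

To prove (a), apply (V3) to $E_2(z_2)E_1(z_1)E_2(w_2)E_1(w_1)$ near the locus where
all four variables agree. The product vanishes on $z_1=w_1$ and on $z_2=w_2$. It has
at most a simple pole on $z_1=w_2$, and no other pole there. Its restriction to
$z_1=z_2=z$, $w_1=w_2=w$ therefore vanishes at $z=w$. The argument for $F$ is the
same, with the possible pole on $z_2=w_1$. Moreover
\[
\Phi_{SS}(z,w)=\Phi_{11}(z,w)\,\Phi_{22}(z,w)\,\frac{\Phi_{12}(z,w)}{\Phi_{12}(w,z)},
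\]
and each of the three factors equals $-1$ at $z=w$.

To prove (b), consider
\[
Y=E_2(z_2)E_1(z_1)F_1(w_1)F_2(w_2)\simeq F_1(w_1)E_2(z_2)F_2(w_2)E_1(z_1).
\]
By (V3) and induction, the only poles which relate a variable $z$ to a variable $w$
are simple poles on $w_r=z_r$ and $w_r=\gamma z_r$, for $r=1,2$. Multiply $Y$ by
$1-w_r/z_r$ or by $1-w_r/\gamma z_r$ and restrict to the pole. Then use \eqref{KK} to
move $K^+$ to the right and $K^-$ to the left. The results are
\begin{align}
w_1=z_1:&\qquad \Phi_{12}(z_1,w_2)^{-1}E_2(z_2)F_2(w_2)K_1^+(z_1),\label{r1}\\
w_2=z_2:&\qquad \Phi_{21}(z_2,z_1)F_1(w_1)E_1(z_1)K_2^+(z_2),\label{r2}\\
w_1=\gamma z_1:&\qquad -\Phi_{21}(z_2,z_1)K_1^-(z_1)E_2(z_2)F_2(w_2),\label{r3}\\
w_2=\gamma z_2:&\qquad -\Phi_{21}(\gamma z_2,w_1)K_2^-(z_2)F_1(w_1)E_1(z_1).\label{r4}
\end{align}
In these positions $K^\pm$ have no contraction with the other factors.

Set $z_1=z_2=z$. By \eqref{rho}, the expressions \eqref{r2} and \eqref{r3} vanish. So
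only the poles $w_1=z$ and $w_2=\gamma z$ remain. Next set $w_1=w_2=w$. Since
$\gamma\neq1$, these two poles stay distinct and simple. In \eqref{r1}, the zero
\eqref{rho} cancels the pole of $E_2F_2$ at $w_2=z$, and the limit is
$\rho z^{-d}K_2^+K_1^+$. In \eqref{r4}, it cancels the pole of $F_1E_1$ at
$w_1=\gamma z$, and the limit is $-\rho(\gamma z)^{-d}K_2^-K_1^-$. Multiplying by
$z^d$ and using (V2), we obtain (b).
\qed

We can now prove the main result.

\begin{Theorem}\label{main}
Let $G$ be a dimer model satisfying {\rm (C)}, for instance any consistent dimer
model, and let the parameters be generic. For every non-zero $u\in H_1(\T,\Z)$, the
quiver quantum toroidal algebra of $G$ has a horizontal representation of level
$C^2=q^u$.

Explicitly, take a tiling which realizes $G$ with $e_1,e_2,e_3\notin\Lambda$, and a
tile $S_i$ for each $i\in I$. Up to cocycle operators and a rescaling of the
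arguments, the currents are
\[
E_i=E_{S_i},\qquad F_i=F_{S_i},\qquad K_i^\pm=K_{S_i}^\pm .
\]
\end{Theorem}

\pf The tiling exists by Proposition \ref{tiling}. A tile is disjoint from its
translates, so Proposition \ref{fusion} applies to it. An arrow $a:j\to i$ is an odd
chain from $S_j$ to some tile $S_i+\lambda(a)$. The parameters $q_a$ and
$q^{\lambda(a)}$ have the same products along closed walks, so their ratio has the
form $g_i/g_j$. Rescaling the argument of the $i$-th currents by $g_i$ changes only
the constants $c_{ij}$ with $i\neq j$. We may therefore assume $q_a=q^{\lambda(a)}$,
that is,
\begin{equation}\label{Pn}
P_{ij}(z,w)=\prod_{\lambda\in\Lambda}(z-q^\lambda w)^{n(S_j\to S_i+\lambda)},
\end{equation}
with $n(S\to S)=0$. Note that $E_i(q^\lambda z)$ and $F_i(q^\lambda z)$ are currents
of shape $S_i+\lambda$. We first prove the relations with all parities even, for one
choice of the constants.

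{\it Exchange factors.} By \eqref{Phi}, the exponent of $z-q^\lambda w$ in
$\Phi_{S_iS_j}$ is the number of arcs from $S_i+\lambda$ to $S_j$ minus the number of
arcs in the opposite direction. This equals
$n(S_i+\lambda\to S_j)-n(S_j\to S_i+\lambda)$. Hence
\[
\Phi_{S_iS_j}(z,w)=c'_{ij}\frac{P_{ji}(w,z)}{P_{ij}(z,w)}
\]
for some constants $c'_{ij}$. We have $c'_{ij}c'_{ji}=1$ because
$\Phi_{xy}(z,w)\Phi_{yx}(w,z)=1$, and $c'_{ii}=-1$ by Proposition \ref{fusion}(a).

{\it Relations \eqref{KK} and \eqref{EF}.} The factors in \eqref{KK} are
multiplicative in both currents, so \eqref{KK} follows from Theorem \ref{hex}.
Relation \eqref{EF} is Proposition \ref{fusion}(b) and (c). Apart from constants and
cocycle operators, $K_i^+$ is a product of factors $B^{\pm1}$ and $K_i^-$ is a
product of factors $A^{\pm1}$. This gives \eqref{Cartan}.

{\it Relations \eqref{EE}.} Away from $zw=0$, the poles of $E_i(z)E_j(w)$ lie on the
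lines $z=q^\lambda w$. If $S_i+\lambda\neq S_j$, Lemma \ref{excess} bounds the order
of the pole by $n(S_j\to S_i+\lambda)$. If $S_i+\lambda=S_j$, there is no pole, by
Proposition \ref{fusion}(a). By \eqref{Pn}, the matrix elements of
$P_{ij}(z,w)E_i(z)E_j(w)$ are Laurent polynomials. So the two sides of the first
relation, which agree as rational functions, agree as formal series. The argument for
$F$ is the same.

{\it Serre relations.} Take a lift of a node of degree $p$, with surrounding tiles
$S_{i_r}+\lambda_r$. They are distinct by Lemma \ref{distinct}. In the variables
$y_r=q^{-\lambda_r}z_r$, the locus in \eqref{Serre} is $y_1=\dots=y_p$. Choose one
term of each of the $p$ currents in $R^E$. Their contribution is a normally ordered
product multiplied by one rational function of $y_r,y_s$ for each pair $r<s$. By
\eqref{Pn} and Lemma \ref{excess}(ii), the order of this function at $y_r=y_s$ is the
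total excess of the chains between the two tiles. All these orders are non-negative,
so it suffices to find one chain of positive excess.

The node comes from a tree in $H$ with $p-2$ nodes of degree three. They are joined
by $p-3$ even chains, and $p$ odd chains leave the tree. Each of the $p-2$ nodes is a
triangle with all its cells in our tiles. By Lemma \ref{marks}(i), some chain ends at
this node with a marked arc. If all these chains had excess zero, Lemma
\ref{excess}(i) would allow only $p-3$ such marked ends. So some chain has positive
excess, and every term of $R^E$ vanishes on the locus. The same count with $F$-marked
arcs applies to $R^F$.

{\it Constants and parities.} Take new cocycle operators with
\[
s_is_j=\frac{c_{ij}}{c'_{ij}}s_js_i,\qquad
t_it_j=\frac{c'_{ij}}{c_{ij}}t_jt_i,\qquad
s_it_j=(-1)^{|i||j|}t_js_i .
\]
They exist because $c_{ii}=c'_{ii}$. The currents $s_iE_i$, $t_iF_i$ and
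$s_it_iK_i^\pm$ satisfy all the relations with the prescribed constants and parities.
\qed

\noindent{\it Examples.} (i) For $\C^3/(\Z_2\times\Z_2)$, whose quiver is the Dynkin
diagram of affine $D(2,1;\alpha)$ with four odd nodes, take $\Lambda=2\Z^2$ and tile
by single cells. For $u=2e_3$ we obtain a representation on eight bosons with
$C=q^{e_3}$ and
\[
E_x=\eta_x^1+\psi_x^{-,1}\eta^2_{x+e_3},\qquad
F_x=\xi_x^1\psi_x^{+,2}+\xi_x^2 .
\]

(ii) For local $\mathbb P^2$ take $\Lambda=\{x:x_1+x_2\in3\Z\}$ and single cells. Each
non-zero sum $u$ of three of the vectors $e_c$ gives currents with three terms, on
nine bosons.

(iii) The conifold illustrates the fusion. Take $\Lambda=2\Z^2$, $S_1=\{(0,0)\}$ and
$S_2=\{(1,0),(0,1),(1,1)\}$. The odd chains run from $S_1$ to $S_2$ and to
$S_2-(2,2)$, and from $S_2-(2,0)$ and $S_2-(0,2)$ to $S_1$. The chains between
translates of $S_2$ are even and produce no poles.

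\medskip\noindent{\it Remark.} (i) The level $q^u$ takes infinitely many values, and
$E_i$, $F_i$ act non-trivially by \eqref{EF}. In particular no non-zero polynomial in
$C$ vanishes in the algebra of \cite{NW}, even after the Serre relations are imposed.
The conjectured central extension therefore does not collapse.

(ii) The modules depend on the tiling and on the word $c_1\cdots c_N$. We do not claim
that they are irreducible or that the number $N\,|\Z^2/\Lambda|$ of bosons is minimal.
We have also not proved that the levels $q^u$ are the only possible ones.

\end{document}
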